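\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kbar}{\overline k}
\newcommand{\Cbar}{\overline C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}

\title{Abelian descent on a curve need not reach rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve of genus at least two with open adelic Galois image has algebraic points whose lifts to every abelian \'etale cover give points of infinite order on every isogeny factor of the Jacobian. Over a suitable number field, therefore, no $n$-descent reduces the study of its rational points to quotients of rank zero. For curves of genus two over $\Q$ we obtain the same conclusion for all Prym quotients, and for all quotients when the prime divisors of $n$ lie in a fixed finite set.
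\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over a number field $k$, with Jacobian $J$. Creutz and Viray \cite{CV} construct explicit $2$-torsion Brauer classes on hyperelliptic curves. They also show that, on any curve, $(\Br C)[n]$ imposes the same conditions on adelic points as descent along $n$-coverings. Behind such computations lies the question of Scharaschkin and Skorobogatov, whether conditions of this kind always cut out $C(k)$ (see \cite{Poo,Sto}).

The basic positive result concerns rank zero. If a curve maps nontrivially to an abelian variety with finitely many rational points and finite Tate--Shafarevich group, then finite abelian descent cuts out its rational points \cite[\S8]{Sto}. This suggests applying the criterion to coverings of $C$, and leads to the following property.

\begin{itemize}
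\item[(R0)] There is an $n\ge1$ such that the Jacobian of every locally solvable $n$-covering of $C$ has a nonzero quotient of Mordell--Weil rank $0$.
\end{itemize}

If (R0) always held and Tate--Shafarevich groups were finite, then finite descent would cut out the rational points on every curve. In view of \cite{OAI}, the section conjecture would follow. The property is plausible, since the Jacobians of $n$-coverings acquire more and more factors as $n$ grows and only one of them is needed. As I recall, Stoll proposed it as the ``eventually rank zero'' conjecture in early versions of \cite{Sto}; nothing below depends on the wording given there. In this paper we show that it is false, and that every curve with large Galois image is a counterexample over a suitable number field.

For an illustration over $\Q$, take an integer $t$ and the curve
\[
(t^6-t-1)\,w^2=X^6-X-1 .
\]
The point $(t,1)$ lifts to a $2^a$-covering of genus $2^{4a}+1$ for each $a$. We prove that, for almost all $t$, every isogeny factor of every one of these infinitely many Jacobians has positive rank over $\Q$.

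These results do not settle the question of Scharaschkin and Skorobogatov, which I have not been able to answer. They show that it cannot be answered in general by finding rank zero quotients in abelian covers.

\subsection{Construction of the points}

Let $Y$ be a curve of genus $g_Y\ge2$ over $\kbar$, with canonical divisor $K_Y$. To $y\in Y(\kbar)$ we attach
\[
c(y)=[(2g_Y-2)\,y-K_Y]\in\Jac Y .
\]
Call $y$ \emph{nondegenerate} if the multiples of $c(y)$ are Zariski dense in $\Jac Y$. Equivalently, $c(y)$ has infinite order in every nonzero quotient of $\Jac Y$.

An \emph{abelian cover} is a connected finite \'etale Galois cover $Y\to\Cbar$ with abelian group. A \emph{Prym quotient} of $\Jac Y$ is a nonzero quotient by an abelian subvariety that is stable under the deck group.

For $K\supseteq k$ and $x\in C(K)$, put
\[
Y_{n,x}=\{(P,Q)\in C_K\times J_K : nQ=[P-x]\}.
\]
This is the $n$-covering to which $x$ lifts. Geometrically it is the maximal abelian cover of exponent $n$. It has the $K$-point $y=(x,0)$, and $c(y)$ is a $K$-point of its Jacobian.

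\subsection{Statement of the results}

Let $T=\prod_\ell T_\ell$ be the Tate module of $J$. We say that $C$ has \emph{large monodromy} if the image of $G_k$ in $\GSp(T)$ is open. This is unaffected by finite extensions of $k$. By a theorem of Serre \cite{SerOI}, it holds when $\operatorname{End}J_{\kbar}=\Z$ and $g$ is $2$, $6$ or odd.

\begin{theorem}\label{thm:main}
Suppose that $C$ has large monodromy. There are infinitely many $x\in C(\kbar)$ such that, for every abelian cover $Y\to\Cbar$, every point of $Y$ above $x$ is nondegenerate.
\end{theorem}

\begin{cor}\label{cor:main}
Let $x$ be such a point and let $K$ be any number field containing $k(x)$. For every $n$, every nonzero $K$-quotient of $\Jac Y_{n,x}$ has positive rank over $K$. In particular $C_K$ does not satisfy \textup{(R0)}. Moreover, $\Jac Y_{n,x}$ has rank at least $n^{2g}$ over $K(J[n])$.
\end{cor}

For Prym quotients, a condition at a single prime suffices.

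\begin{theorem}\label{thm:ramified}
Let $\pp$ be a prime of $k$, unramified over the rational prime $p$, at which $C$ has good reduction of positive $p$-rank. Let $x\in C(\kbar)$, and assume that
\begin{enumerate}
\item the image of $G_{k(x)}$ in $\Aut T_p$ contains $\Sp(T_p)$, and
\item some prime of $k(x)$ above $\pp$ has ramification index $e$ with $2g\le e\le p-2g$.
\end{enumerate}
Then for every abelian cover $Y$ and every $y\in Y$ above $x$, the point $c(y)$ has infinite order in every Prym quotient of $\Jac Y$.
\end{theorem}

In genus two we can take $e=2$, and so work with rational points on quadratic twists. ``Almost all'' refers to natural density.

\begin{theorem}\label{thm:twists}
Let $f\in\Z[X]$ be a sextic with Galois group $S_6$. For $t\in\Z$ let $C_t$ be the curve $f(t)w^2=f(X)$ over $\Q$, and let $Y_{n,t}$ be the $n$-covering to which $(t,1)$ lifts.
\begin{enumerate}
\item For almost all $t$ the following holds: for every $n$, every Prym quotient of $\Jac Y_{n,t}$ defined over $\Q$ has positive rank.
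\item Let $S$ be a finite set of primes. For almost all $t$ the following holds: for every $n$ whose prime divisors lie in $S$, every nonzero $\Q$-quotient of $\Jac Y_{n,t}$ has positive rank.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is claimed about nonabelian covers, or about Chabauty's weaker requirement that some quotient have rank less than its dimension.
\end{remark}

\subsection{Outline of the proofs}

The closest earlier result that I know is Coleman's theorem that torsion points on a curve are unramified at suitable primes \cite{Col}. The method of bounding the zeros of a $p$-adic abelian integral by a Newton polygon is taken from there and from \cite{ColEC}. Theorem~\ref{thm:ramified} can be viewed as a version of Coleman's theorem for all abelian covers and their Prym quotients at once.

If $c(y)$ is torsion in a quotient, then an abelian integral takes the same value at all inertial conjugates of $y$. These conjugates lie in one residue disc. To get a contradiction for every cover, three difficulties must be overcome.

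First, the genus of $Y$ is unbounded. However, the divisor of an eigenform for the deck group descends to $C$, so an eigenform has at most $2g-2$ zeros in a residue disc.

Second, $Y$ may have bad reduction when $p$ divides its degree. But an eigenform lives on a cyclic cover, and large monodromy lets us move that cover by Galois conjugation to one with good reduction. These two points are dealt with in \S\ref{sec:padic}.

Third, a factor of $\Jac Y$ need not be stable under the deck group. In \S\ref{sec:kummer} we use Kummer theory, in the manner of Bashmakov and Ribet \cite{Rib}, to show that the relevant factor is stable under a subgroup of bounded index. We must work over the field generated by the endomorphisms of all the Jacobians in the tower. This is possible because the Galois group of that field does not involve large alternating groups.

Theorem~\ref{thm:main} and its corollary are deduced in \S\ref{sec:proofs}, and \S\ref{sec:twists} treats genus two.

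\subsection{Notation}

We write $G_k=\Gal(\kbar/k)$ and $\Cbar=C_{\kbar}$. Abelian covers of $\Cbar$ correspond to finite quotients of $T=\pi_1^{\mathrm{ab}}(\Cbar)$, compatibly with the action of $G_k$. We write $C_n\to\Cbar$ for the cover with group $T/nT=J[n]$.

Regular differentials on a curve are identified with invariant differentials on its Jacobian. An \emph{eigenform} for an abelian group of automorphisms is a nonzero regular differential on which the group acts through a character. Zeros are counted with multiplicity. The alternating and symmetric groups are $A_N$ and $S_N$.

\section{Canonical points and differentials}\label{sec:canon}

Let $Y$ be a curve of genus at least two over an algebraically closed field of characteristic $0$, and let $y\in Y$. Let $A(y)$ be the identity component of the Zariski closure of $\Z\,c(y)$. Let $V(y)\subseteq H^0(Y,\Omega^1)$ be the space of differentials restricting to zero on $A(y)$. Thus $y$ is nondegenerate if and only if $V(y)=0$. These constructions commute with isomorphisms and extensions of the ground field.

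\begin{lemma}\label{lem:formal}\hfill
\begin{enumerate}
\item If $\pi:Y\to Y'$ is finite \'etale, then $\pi_*A(y)=A(\pi(y))$. Hence $\omega\in V(\pi(y))$ if and only if $\pi^*\omega\in V(y)$.
\item Suppose that $Y$ is defined over a subfield $F$ and that $G_F$ acts trivially on $T_\ell\Jac Y$ for some $\ell$. Then $A(\sigma y)=A(y)$ for all $y\in Y(\overline F)$ and $\sigma\in G_F$.
\item If $Y$ is an abelian cover and $c(y)$ is torsion in a Prym quotient, then $V(y)$ contains an eigenform for the deck group.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\pi_*c(y)=(\deg\pi)\,c(\pi(y))$.

In (2), every endomorphism of $\Jac Y$ is defined over $F$. Every abelian subvariety is the image of an endomorphism, so $A(\sigma y)=\sigma A(y)=A(y)$.

In (3), the quotient map kills $A(y)$. The differentials pulled back from the quotient therefore form a nonzero subspace of $V(y)$, and it is stable under the abelian deck group.
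\end{proof}

\section{Ramification and $p$-adic integrals}\label{sec:padic}

In this section $F$ is the maximal unramified extension of $\Q_p$ and $R$ is its ring of integers.

\begin{lemma}\label{lem:local}
Let $\mathcal Y$ be a smooth proper curve over $R$ with geometrically connected fibres of genus at least two. Let $y\in\mathcal Y(\overline F)$ have degree $e$ over $F$. Suppose that some nonzero $\omega\in V(y)$ has at most $m$ zeros in the residue disc of $y$. If $e+m+1<p$, then $e\le m+1$.
\end{lemma}

\begin{proof}
A local parameter $z$ over $R$ identifies the residue disc with $\{|z|<1\}$. The conjugates $y=y_1,\dots,y_e$ all lie in this disc, since $G_F$ acts trivially on the residue field. Their coordinates $z_i$ are distinct and satisfy $|z_i|\le r:=p^{-1/e}$.

The Jacobian has good reduction, so Lemma~\ref{lem:formal}(2) gives $A(y_i)=A(y)$ for all $i$. Hence a nonzero multiple of $[y_i-y_1]$ lies in $A(y)$. It follows that $\omega$ pairs to zero with the $p$-adic logarithm of $[y_i-y_1]$.

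Scale $\omega$ so that it is integral with nonzero reduction, and write $\omega=\sum_{j\ge0}a_jz^j\,dz$ with $|a_j|\le1$. By Weierstrass preparation, the least $j_0$ with $|a_{j_0}|=1$ is the number of zeros of $\omega$ in the disc. So $j_0\le m$. The pairing above equals $\Phi(z_i)-\Phi(z_1)$, where
\[
\Phi(z)=\sum_{j\ge0}\frac{a_j}{j+1}z^{j+1}.
\]
Thus $\Phi(z)-\Phi(z_1)$ has at least $e$ zeros in $|z|\le r$.

At radius $r$, the term of degree $j_0+1$ has size at least $r^{m+1}$. Let $j>m$ and put $s=v_p(j+1)$. Then $j-m>se$. This is clear for $s=0$, and for $s\ge1$ we have
\[
j-m\ge p^s-1-m\ge sp-1-m>se .
\]
So the term of degree $j+1$ has size at most $p^sr^{j+1}<r^{m+1}$. By the theory of Newton polygons there are at most $m+1$ zeros in $|z|\le r$.
\end{proof}

Now let $\pp$ be as in Theorem~\ref{thm:ramified}. Fix an embedding $\kbar\subset\overline F$ inducing $\pp$, and let $\mathcal C$ be the smooth model of $C$ over $R$. Call an abelian cover \emph{good} if, over $\overline F$, it is the geometric generic fibre of a finite \'etale cover $\mathcal Y\to\mathcal C$. In that case each residue disc of $\mathcal Y$ maps isomorphically onto a residue disc of $\mathcal C$, by a map defined over $R$.

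\begin{lemma}\label{lem:good}
Let $H\subseteq G_k$ be a subgroup whose image in $\Aut T_p$ contains $\Sp(T_p)$. Let $Y$ be an abelian cover whose group has cyclic $p$-part. Then $\sigma Y$ is good for some $\sigma\in H$.
\end{lemma}

\begin{proof}
Let $\mathcal C_0$ be the special fibre. The specialization map $T\to\pi_1^{\mathrm{ab}}(\mathcal C_0)$ is surjective, and bijective on prime-to-$p$ parts. A cover is good if the corresponding quotient of $T$ factors through this map \cite[X]{SGA1}.

Since the $p$-rank is positive, for each $r$ some surjection $T_p\to\Z/p^r$ factors through specialization. The group $\Sp(T_p)$ acts transitively on such surjections. So we can choose $\sigma$ to make the $p$-part of the cover good. The prime-to-$p$ part is good for every $\sigma$.
\end{proof}

\begin{prop}\label{prop:eigen}
Let $I\ge1$ be prime to $p$, and put $m=I^{2g}(2g-2)$. Let $x\in C(\kbar)$. Assume that the image of $G_{k(x)}$ in $\Aut T_p$ contains $\Sp(T_p)$. Assume also that some prime of $k(x)$ above $\pp$ has ramification index $e$ with
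\[
m+2\le e<p-m-1 .
\]
If $I\mid n$ and $y\in C_n$ lies above $x$, then $V(y)$ contains no eigenform for the subgroup $I\cdot J[n]$ of the deck group.
\end{prop}

\begin{proof}
Suppose that $V(y)$ contains such an eigenform, with character $\chi$. It descends to a differential $\omega$ on $Y=C_n/\ker\chi$. By Lemma~\ref{lem:formal}(1), $\omega\in V(y')$, where $y'$ is the image of $y$.

The cover $Y\to C_I$ is cyclic and $p\nmid I$. So the group of $Y\to\Cbar$ has cyclic $p$-part. The divisor of $\omega$ is invariant under $\Gal(Y/C_I)$. It is therefore the pullback of a divisor on $C_I$, of degree $2g_{C_I}-2=m$.

Choose the embedding $\kbar\subset\overline F$ to induce the given prime of $k(x)$, so that $x$ has degree $e$ over $F$. Conjugating $(Y,\omega,y')$ by an element of $G_{k(x)}$ preserves everything said so far. By Lemma~\ref{lem:good} we may therefore assume that $Y$ is good.

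Then $y'$ has degree $e$ over $F$. Its residue disc maps injectively to $C$, and hence to $C_I$. So $\omega$ has at most $m$ zeros in that disc. Lemma~\ref{lem:local} now gives $e\le m+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramified}]
Every abelian cover is a quotient of some $C_n$, and eigenforms pull back to eigenforms. Apply Lemma~\ref{lem:formal}(1) and (3), and Proposition~\ref{prop:eigen} with $I=1$.
\end{proof}

\section{Kummer theory over the torsion field}\label{sec:kummer}

In this section $C$ has large monodromy and a point $x_0\in C(k)$. We give $C_n$ the $k$-model $Y_{n,x_0}$. Let $M/k$ be the Galois extension generated by the torsion of $J$ and by the $3$-power torsion of all the Jacobians $\Jac C_n$.

\begin{lemma}\label{lem:alternating}
There is an $N_0\ge5$ such that $A_N$ is not a subquotient of $\Gal(M/k)$ for any $N\ge N_0$. Consequently, if $k'/k$ is finite and $E/k'$ is Galois with group $S_N$, where $N\ge N_0$, then $\Gal(EM/k'M)$ contains $A_N$.
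\end{lemma}

\begin{proof}
The profinite groups without a given finite simple subquotient form a class closed under closed subgroups, quotients, extensions and products.

The group $\Gal(k(J[n])/k)$ embeds in $\GL_{2g}(\Z/n)$. Over $k(J[n])$ the Galois action on $H^1(C_n,\overline\Q_3)$ commutes with the deck group. It therefore preserves the eigenspaces, which have dimension $2g-2$ or $2g$. So it suffices to show that, for large $N$, the group $A_N$ is not a subquotient of $\GL_{2g}(\mathbb F)$ for any finite field $\mathbb F$.

Choose $q\in\{2,3\}$ different from the characteristic of $\mathbb F$. A $q$-subgroup of $\GL_{2g}(\mathbb F)$ embeds in $\GL_{2g}(\mathbb C)$. By Jordan's theorem, it and all its subquotients have an abelian subgroup of index bounded in terms of $g$.

On the other hand, the Sylow $q$-subgroups of $A_9$ are nonabelian. So $A_N$ contains a product of $\lfloor N/9\rfloor$ nonabelian $q$-groups. Every abelian subgroup of this product has index at least $2^{\lfloor N/9\rfloor}$, and the first assertion follows.

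For the second, $\Gal(EM/k'M)$ is a normal subgroup of $S_N$ whose quotient does not involve $A_N$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $k'/k$ be finite, let $\qq$ be a prime of $k'$, and let $e\ge1$. Let $D_0$ be a divisor on $C_{k'}$ of degree $N\ge e+2g+1$. Then $|D_0|$ contains a closed point whose Galois group is $S_N$ and whose residue field has a prime above $\qq$ of ramification index $e$.
\end{lemma}

\begin{proof}
Using a local parameter at $x_0$, choose a closed point $Z$ of $C$ over $k'_\qq$ whose residue field is totally ramified of degree $e$. The divisor $D_0-Z$ is very ample. So $|D_0|$ has a reduced member $D_\qq$ over $k'_\qq$ that contains $Z$.

The monodromy group of the hyperplane sections of a smooth curve in characteristic $0$ is the full symmetric group \cite[III.1]{ACGH}. By Hilbert irreducibility with weak approximation \cite[Ch.~3]{SerTop}, there are members over $k'$ with Galois group $S_N$ arbitrarily close to $D_\qq$. Krasner's lemma completes the proof.
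\end{proof}

For $P\in J(\kbar)$ and $\rho\in G_{M(P)}$, put $\kappa_P(\rho)=(\rho P_n-P_n)_n\in T$, where $nP_n=P$. Since $M$ contains the torsion of $J$, this is independent of choices and is a continuous homomorphism in $\rho$. It is additive in $P$ and satisfies
\begin{equation}\label{eq:equiv}
\kappa_{\sigma P}(\sigma\rho\sigma^{-1})=\sigma\,\kappa_P(\rho)\qquad(\sigma\in G_k).
\end{equation}

\begin{lemma}\label{lem:open}
There are a finite extension $L/k$, a divisor of degree $0$ on $C_L$ with class $P$, and an integer $I_0\ge1$ such that $\kappa_P(G_{LM})\supseteq I_0T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hilbert} there are conjugate points $a_1,\dots,a_N\in C(\kbar)$, with $N\ge N_0$, generating an $S_N$-extension $L/k$. By Lemma~\ref{lem:alternating}, $A_N\subseteq\Gal(LM/M)$.

Put $P=[a_1-a_2]$. Choose $\tau\in A_N$ with $\tau a_1=a_3$ and $\tau a_2=a_2$, and put $Q=\tau P-P=[a_3-a_1]$. An element of $A_N$ that fixes $a_1$ and moves $a_3$ also moves $Q$. So $Q\notin J(M)$, and $Q$ has infinite order.

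Suppose that $\kappa_P(G_{LM})\subseteq nT$. Then the Kummer class of $P$ in $H^1(L,J[n])$ is inflated from $H^1(\Gal(LM/L),J[n])$. The element $\tau\in\Gal(LM/M)$ acts trivially on $J[n]$. It also centralizes $\Gal(LM/L)$, because these are normal subgroups of $\Gal(LM/k)$ with trivial intersection. So $\tau$ fixes the Kummer class of $P$, which means that $Q\in nJ(L)$. By the Mordell--Weil theorem this happens for only finitely many $n$.

Write $\kappa_P(G_{LM})=\prod_\ell H_\ell$ with $H_\ell\subseteq T_\ell$. We have shown that $H_\ell\ne0$ for all $\ell$, and that $H_\ell\not\subseteq\ell T_\ell$ for all but finitely many $\ell$. By \eqref{eq:equiv}, each $H_\ell$ is stable under $G_L$. By large monodromy, $G_L$ acts irreducibly on every $T_\ell\otimes\Q_\ell$, and on $J[\ell]$ for large $\ell$. Hence every $H_\ell$ is open, and $H_\ell=T_\ell$ for large $\ell$.
\end{proof}

The point $x$ must be ramified at a prime that is large in terms of its own Kummer index. We avoid circularity by prescribing the trace of $x$, which bounds that index in advance.

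\begin{prop}\label{prop:kummer}
Let $L$, $P$ and $I_0$ be as in Lemma~\ref{lem:open}, and put $I=2I_0$. Let $D$ be a closed point of $C_L$ of degree $N\ge N_0$, with Galois group $S_N$ and class $P+N[x_0]$. Let $x$ be a geometric point of $D$. Then:
\begin{enumerate}
\item $G_{L(x)}$ and $G_L$ have the same image in $\Aut T$;
\item for every $n$ and every $y\in C_n$ above $x$, the space $V(y)$ is stable under $I\cdot J[n]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x=x_1,\dots,x_N$ be the geometric points of $D$, and let $E/L$ be the field that they generate. By Lemma~\ref{lem:alternating}, $\Gal(EM/LM)$ is $A_N$ or $S_N$. So $D$ remains irreducible over $LM$. Thus $L(x)$ is linearly disjoint from $LM$ over $L$, which gives (1).

Let $H_i\subseteq T$ be the image of $G_{EM}$ under $\kappa_{[x_i-x_0]}$. By \eqref{eq:equiv}, $G_L$ permutes the $H_i$ as it permutes the $x_i$. In particular $H_1$ is stable under $G_{L(x)}$. By (1) it is then stable under $G_L$, so all the $H_i$ are equal.

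Since $\sum_i[x_i-x_0]=P$, it follows that $H_1\supseteq\kappa_P(G_{EM})$. The quotient $\kappa_P(G_{LM})/\kappa_P(G_{EM})$ is an abelian quotient of $\Gal(EM/LM)$, so it has order at most $2$. Therefore $H_1\supseteq IT$.

Now let $\gamma\in I\cdot J[n]$. There is a $\rho\in G_{EM}$ with $\kappa_{[x-x_0]}(\rho)\equiv\gamma\pmod n$, that is, with $\rho y=\gamma y$. Lemma~\ref{lem:formal}(1) and (2) give
\[
\gamma_*A(y)=A(\gamma y)=A(\rho y)=A(y).
\]
This proves (2).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After enlarging $k$ we may assume that $C(k)\ne\emptyset$. Take $L$, $P$ and $I$ as in \S\ref{sec:kummer}, and put
\[
m=I^{2g}(2g-2),\qquad e=m+2 .
\]

Fix a prime $\ell\nmid2g$. There are infinitely many degree one primes $\qq$ of $L$ that split completely in $L(J[\ell])$. Choose one of good reduction, above a rational prime $p$ so large that:
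\begin{itemize}
\item $p$ is unramified in $L$;
\item $p>\max(2m+3,\,4g^2)$, so that in particular $p\nmid I$;
\item the image of $G_L$ in $\Aut T_p$ contains $\Sp(T_p)$.
\end{itemize}
The trace of Frobenius at $\qq$ is congruent to $2g$ modulo $\ell$, so it is nonzero. Its absolute value is at most $2g\sqrt p<p$, so it is prime to $p$. Hence the reduction at $\qq$ has positive $p$-rank.

Let $N\ge\max(N_0,e+2g+1)$. Lemma~\ref{lem:hilbert} gives a closed point $D$ of class $P+N[x_0]$, with Galois group $S_N$, whose residue field has a prime of ramification index $e$ above $\qq$. Let $x$ be a geometric point of $D$. By Proposition~\ref{prop:kummer}(1), the hypotheses of Proposition~\ref{prop:eigen} hold over the ground field $L$.

Let $I\mid n$, and let $y\in C_n$ lie above $x$. The space $V(y)$ is stable under the abelian group $I\cdot J[n]$, by Proposition~\ref{prop:kummer}(2). It contains no eigenform for that group, by Proposition~\ref{prop:eigen}. Hence $V(y)=0$.

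Every abelian cover is a quotient of such a $C_n$, so Lemma~\ref{lem:formal}(1) shows that $x$ has the required property. Varying $N$ gives infinitely many such points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The $K$-point $y=(x,0)$ of $Y_{n,x}$ is nondegenerate. So the $K$-point $c(y)$ has infinite order in every nonzero quotient of $\Jac Y_{n,x}$. The covering $Y_{n,x}$ is locally solvable for every $n$, so (R0) fails.

Every character of $J[n]$ occurs in $H^1(C_n,\overline\Q_3)$. So the group ring $\Z[J[n]]$ acts faithfully on the Jacobian, by endomorphisms defined over $K(J[n])$. By nondegeneracy the map $\varphi\mapsto\varphi(c(y))$ is injective on this ring, which has rank $n^{2g}$.
\end{proof}

\section{Quadratic twists in genus two}\label{sec:twists}

Let $f$ be as in Theorem~\ref{thm:twists}. Let $C$ be the curve $w^2=f(X)$ over $\Q$, with hyperelliptic involution $\iota$. By Zarhin's theorem \cite{Zar}, $\operatorname{End}J_{\overline\Q}=\Z$, so $C$ has large monodromy \cite{SerOI}.

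Under an isomorphism $C_t\cong C$ over $\overline\Q$, the point $(t,1)$ becomes $x_t=(t,\sqrt{f(t)})$. This point has ramification index $2$ at every odd prime dividing $f(t)$ exactly once. To apply Lemma~\ref{lem:local} with $e=2$, we need an eigenform with no zeros at all in the residue disc. We obtain one by a further Galois conjugation.

For a Weierstrass point $W$, let $\Theta_W=\{[Q-W]:Q\in C\}\subset J$. If $\lambda\in J$ is nonzero, then $|K_C+\lambda|$ consists of a single divisor, of degree $2$. Since $K_C\sim2W$, this divisor contains $W$ if and only if $\lambda\in\Theta_W$. The same holds for the reduction at an odd prime of good reduction, which we indicate by a tilde.

\begin{lemma}\label{lem:theta}
For all sufficiently large $p$ the following holds. Fix an embedding $\overline\Q\subset\overline\Q_p$. Let $W$ be a Weierstrass point, and let $\lambda\in J(\overline\Q)$ have order $d>1$ prime to $p$. Then some $G_\Q$-conjugate of $\lambda$ has reduction outside $\Theta_{\widetilde W}$.
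\end{lemma}

\begin{proof}
There are at least $d^4/\zeta(4)$ points of order $d$, and $\GSp(T)$ permutes them transitively. So the orbit of $\lambda$ has at least $c\,d^4$ elements, where $c>0$ depends only on $C$. These have distinct reductions.

Write $\Theta=\Theta_{\widetilde W}$. Among the infinitely many translates of $\Theta$ through $0$, choose one, $\Theta'$, different from $[d]\Theta$. Then $\Theta\cap\widetilde J[d]$ lies in the proper intersection $\Theta\cap[d]^{-1}\Theta'$, which has at most $2d^2$ points. This proves the lemma when $c\,d^2>2$.

Only finitely many pairs $(\lambda,W)$ remain. For these it is enough to find a conjugate of $\lambda$ outside $\Theta_W$ in characteristic $0$, since it stays outside modulo all large primes. If there were none, then $\lambda$ would lie on $\Theta_{W'}$ for all six Weierstrass points $W'$, as these are conjugate. But the divisor in $|K_C+\lambda|$ has degree $2$.
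\end{proof}

Let $\mathcal P$ be the set of primes $p>16$ such that:
\begin{itemize}
\item $p$ divides neither the discriminant nor the leading coefficient of $f$;
\item $p$ splits completely in $\Q(J[6])$;
\item the conclusion of Lemma~\ref{lem:theta} holds for $p$;
\item the image of $G_\Q$ contains $\Sp(T_p)\times\{1\}\subset\prod_\ell\GSp(T_\ell)$.
\end{itemize}
This set has positive density. For $p\in\mathcal P$ the polynomial $f$ splits modulo $p$. The reduction of $C$ has positive $p$-rank, by the argument with traces in \S\ref{sec:proofs}.

\begin{prop}\label{prop:genus2}
Suppose that two distinct primes of $\mathcal P$ divide $f(t)$ exactly once. Then for every abelian cover $Y$ and every $y$ above $x_t$, the space $V(y)$ contains no eigenform for the deck group.
\end{prop}

\begin{proof}
Suppose that $\omega\in V(y)$ is an eigenform, with character of order $d$. By Lemma~\ref{lem:formal}(1) we may assume that $Y$ is the corresponding cyclic cover of degree $d$.

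If $d=1$, then $A(x_t)=0$, because $J$ is geometrically simple. So $V(x_t)$ contains all regular differentials. At either of the two primes, one of them has no zero in the residue disc of $x_t$. This contradicts Lemma~\ref{lem:local} with $e=2$ and $m=0$.

Let $d>1$. Then $Y$ is the cover trivializing a class $\lambda\in J$ of order $d$, and the divisor of $\omega$ is the pullback of the divisor $B\in|K_C+\lambda|$. Of the two given primes, choose $p$ so that $d$ is not a power of $p$. Write $\lambda=\lambda'+\lambda''$, where $\lambda'\ne0$ has order prime to $p$ and $\lambda''$ has order $p^r$.

Fix $\overline\Q\subset\overline\Q_p$. The points $x_t$ and $\iota x_t$ both have degree $2$ over $\Q_p^{\mathrm{nr}}$, and they reduce to the same Weierstrass point $\widetilde W$. We may therefore conjugate $(Y,\omega,y)$ freely by $G_\Q$. By Lemma~\ref{lem:theta} we first arrange that $\widetilde\lambda'\notin\Theta_{\widetilde W}$. We then apply Lemma~\ref{lem:good} to the subgroup of $G_\Q$ acting trivially on prime-to-$p$ torsion. This makes $Y$ good without changing $\lambda'$.

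The class $\widetilde\lambda''$ now becomes trivial on a connected \'etale $\Z/p^r$-cover of the special fibre. The classes with this property form the group $\Hom(\Z/p^r,\overline{\mathbb F}_p^\times)=0$. So $\widetilde\lambda=\widetilde\lambda'\notin\Theta_{\widetilde W}$.

It follows that $B$ does not meet the residue disc of $\widetilde W$. Hence $\omega$ has no zero in the residue disc of $y$. Again this contradicts Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
For $p\in\mathcal P$, the condition that $p$ divide $f(t)$ exactly once depends on $t$ modulo $p^2$ and has density at least $(p-1)/p^2$. The sum of these densities diverges. By the Chinese remainder theorem, almost all $t$ satisfy the hypothesis of Proposition~\ref{prop:genus2}. Part (1) now follows from Lemma~\ref{lem:formal}(3), applied to the rational point of $Y_{n,t}$ above $(t,1)$.

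For (2), enlarge $S$ to contain $2$ and the primes dividing the discriminant or the leading coefficient of $f$. Let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$ and $\infty$. It contains the coordinates of a Weierstrass point $W$. For $n$ supported on $S$, use the model $Y_{n,W}$ of $C_n$. This has good reduction outside $S$, so $G_{\Q_S}$ acts trivially on $J[n]$ and on $T_2\Jac C_n$.

Put $n_0=\prod_{\ell\in S}\ell$ and $k_1=\Q(J[n_0])$, a subfield of $\Q_S$ over which $W$ is defined. The composite $C_{n_0}\to C\to\mathbb P^1$ is a geometrically connected Galois cover over $k_1$, of degree $2n_0^4$. By Hermite's theorem, $\Q_S$ contains only finitely many extensions of $k_1$ of degree at most $2n_0^4$. Let $k_2$ be their compositum.

By Hilbert irreducibility \cite[Ch.~3]{SerTop}, the fibre over $t$ is irreducible over $k_2$ for almost all $t\in\Z$. Such a fibre is irreducible over $\Q_S$, since the intersection of its splitting field with $\Q_S$ lies in $k_2$. So the Kummer homomorphism of $[x_t-W]$,
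\[
G_{\Q_S(x_t)}\longrightarrow\prod_{\ell\in S}T_\ell ,
\]
is surjective modulo $n_0$. By Nakayama's lemma it is surjective.

Let $n$ be supported on $S$, and let $y\in C_n$ lie above $x_t$. For every $\gamma\in J[n]$ there is now a $\rho\in G_{\Q_S}$ with $\rho y=\gamma y$. Lemma~\ref{lem:formal}(1) and (2) show that $V(y)$ is stable under the whole deck group. For almost all $t$, Proposition~\ref{prop:genus2} then gives $V(y)=0$ for all such $n$. So the rational point $c(y)$ of $\Jac Y_{n,t}$ has infinite order in every nonzero quotient.
\end{proof}

\subsection{An example}

The polynomial $X^6-X-1$ has Galois group $S_6$ \cite{Osa}. Theorem~\ref{thm:twists}(2) with $S=\{2\}$ gives the assertion made in the introduction. For almost all $t$, no $2^a$-descent on $(t^6-t-1)w^2=X^6-X-1$ yields coverings that all map nontrivially to abelian varieties of rank zero.

\end{document}
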